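# Taut foliations on surgeries along positive braid knots, by shearing the fibration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishna proved that $r$-surgery on a positive braid knot of genus $g\ge2$ has a taut foliation whenever $r<g+1$. Nie extended the range to $r<2g-1$. Both proofs construct a laminar branched surface and apply Li's theorem. We give a short direct proof for the whole range $r<2g-1$. We shear the fibration of the knot exterior once at each crossing, by a homeomorphism of an interval. This gives a foliation when the product of the homeomorphisms is the identity, and we solve that equation by hand.

## 1. Introduction

A *positive braid knot* is a knot that is the closure of a word $\sigma_{i_1}\cdots\sigma_{i_c}$ in the generators $\sigma_1,\dots,\sigma_{n-1}$ of the $n$-strand braid group. Foliations are $C^0$. A foliation is *taut* if some closed transversal meets every leaf.

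**Theorem 1.** *Let $K$ be a nontrivial positive braid knot of genus $g$. For every rational $r<2g-1$, the manifold $S^3_r(K)$ has a co-oriented taut foliation. The core of the surgery torus is a closed transversal meeting every leaf.*

If $g\ge2$, then $g+1\le 2g-1$. So Theorem 1 contains the main theorem of Krishna [Kr2], which gives taut foliations for $g\geq 2$ and $r<g+1$.

### Previous results

Roberts [Ro] obtained the range $r<1$. Krishna obtained $r<2g-1$ for positive 3-braids [Kr1], and then $r<g+1$ in general [Kr2]. The best known result is due to Nie [Ni], who obtained $r<2g-1$ for all nontrivial positive braid knots, together with a version for links. This range is optimal for L-space knots, such as positive torus knots.

The proof in [Kr2] is a long case analysis of sink discs, and it quotes [DR] for composite knots. Nie's proof is the simplest one I know of. It builds a branched surface and splits it along discs determined by curves that must satisfy eight conditions. A greedy algorithm produces these curves, and the boundary train track is then analysed. Both proofs rely on Li's theory of laminar branched surfaces [Li1, Li2] to produce a lamination, which is then extended to a foliation.

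### What is new

The range of slopes in Theorem 1 is Nie's. The contribution here is the proof, which is for knots only. It uses no branched surfaces, train tracks or laminations, and no existence theorem for them. All positive braid knots, prime or not, and all slopes are treated at once.

The proof reduces the theorem to one equation among homeomorphisms of an interval (Proposition 2), and then solves the equation (Proposition 3). It quotes only two classical facts.

**(S)** (Stallings [St].) The surface $F$ given by Seifert's algorithm on a closed positive braid diagram of $K$ is a fibre surface. That is, the knot exterior cut along $F$ is $F\times[0,1]$. In particular $F$ has minimal genus, so a word with $c$ letters on $n$ strands satisfies $2g-1=c-n$.

**(P)** (See Gabai [Ga1].) A *product disc* in $F\times[0,1]$ is a properly embedded rectangle with one side in $F\times\{0\}$, the opposite side in $F\times\{1\}$, and the other two sides in $\partial F\times[0,1]$. Cutting along disjoint product discs leaves a product $F'\times[0,1]$, with the copies of the discs in $\partial F'\times[0,1]$.

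Several ideas come from earlier work. Using product discs to vary the boundary slope is Roberts's idea, and the discs in §3 are those used by Krishna. Nie's branched surface also has a central disc joined to the under-strands. Regluing a foliation by an interval homeomorphism, and absorbing holonomy by a self-similar homeomorphism, are standard devices; see [Ga2].

## 2. Shears

All homeomorphisms between intervals are increasing, and products of maps are compositions. Given homeomorphisms $u:[0,p]\to[0,p']$ and $v:[0,q]\to[0,q']$, their concatenation
$$u\oplus v:[0,p+q]\to[0,p'+q']$$
equals $u$ on $[0,p]$ and sends $p+t$ to $p'+v(t)$. We write $\mathbf 1$ for the identity of $[0,1]$.

For a homeomorphism $v:[0,1]\to[0,\ell]$, put
$$\gamma_v=(v\oplus\mathbf 1)^{-1}(\mathbf 1\oplus v):[0,2]\to[0,2].\tag{1}$$

Let $1\le i\le n-1$. An *$i$-shear of length $\ell$* is a homeomorphism of $[0,n]$ that is such a $\gamma_v$, translated to $[i-1,i+1]$, and is the identity elsewhere. We call $i$ its *type*.

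A *solution* for the word $\sigma_{i_1}\cdots\sigma_{i_c}$ is a choice of an $i_k$-shear $f_k$ for each $k$ such that
$$f_c\cdots f_2f_1=\mathrm{id}.\tag{2}$$
Its *length* is the sum of the lengths of the $f_k$.

**Proposition 2.** *Suppose that a positive word with $c\geq 1$ letters closes to a knot $K$ and has a solution of rational length $L$. Then $S^3_{c-L}(K)$ has a co-oriented foliation for which the core of the surgery torus is a closed transversal meeting every leaf.*

**Proposition 3.** *Suppose that a positive word on $n$ strands contains every generator, begins with $\sigma_m\sigma_m$, and contains $\sigma_m$ a third time. Then it has a solution of length $L$ for every real $L>n$.*

The next lemma is well known; see [BD, Lemma 1]. We include its proof.

**Lemma 4.** *Every nontrivial positive braid knot is the closure of a word as in Proposition 3.*

*Proof.* We claim that braid relations turn any positive word in $\sigma_1,\dots,\sigma_j$ into one that either contains the square of a generator or contains $\sigma_j$ at most once. This is clear for $j=1$. For $j>1$, apply induction to the subword between two successive letters $\sigma_j$. If no square appears, that subword now contains $\sigma_{j-1}$ at most once. Commuting letters then produces either $\sigma_j\sigma_j$ or $\sigma_j\sigma_{j-1}\sigma_j$. In the second case the braid relation lowers the number of letters $\sigma_j$, and we repeat.

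Now take a positive word for the knot with $n$ minimal. Every generator occurs, since the closure is connected. No word for this braid contains $\sigma_{n-1}$ exactly once and no inverses, since it would destabilize. By the claim we may therefore assume that the word contains some $\sigma_m\sigma_m$, which we rotate to the front. If there were no third $\sigma_m$, the permutation of the braid would preserve $\{1,\dots,m\}$, and the closure would not be a knot. ∎

*Proof of Theorem 1.* Take the word given by Lemma 4. By (S), the inequality $r<2g-1$ says that $L=c-r$ exceeds $n$. Apply Propositions 3 and 2. ∎

## 3. From a solution to a foliation

We prove Proposition 2.

### Step 1. Position the knot

Use cylindrical coordinates $(\rho,\theta,z)$ on $\mathbb R^3\subset S^3$. Take the discs $S_j=\{\rho\le1,\ z=j\}$ for $0\le j\le n-1$, co-oriented upwards. Choose angles $0<\theta_1<\dots<\theta_c<2\pi$ and a small $\delta>0$.

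For the $k$-th letter, with $i=i_k$, add a half-twisted band running outside the cylinder $\rho<1$. Attach it to $S_{i-1}$ along the angles $[\theta_k,\theta_k+\delta]$, and to $S_i$ along $[\theta_k-\delta,\theta_k]$. Let one of its edges be the vertical segment
$$e_k=\{\rho=1,\ \theta=\theta_k,\ i-1\le z\le i\}.$$

Orient the boundary by increasing $\theta$. Seen from outside the cylinder, one strand climbs $e_k$, and the other descends in front of it. This is a positive crossing. So the surface is the fibre surface $F$ of (S), and its boundary is $K$.

Let $X$ be the complement of a thin open tube around $K$, and write $F$ also for $F\cap X$. In the $(\rho,\theta)$-plane, let $\Delta=\{\rho\le\frac12\}$. Let $Q_k$ be a thin radial strip around $\theta=\theta_k$, running from $\partial\Delta$ out to the tube around $e_k$. Shape the tube so that the outer face of the box $Q_k\times[i_k-1,i_k]$ lies in $\partial X$. Choose disjoint meridional annuli $N_k\subset\partial X$ around the segments $e_k$, containing these faces in their interiors.

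### Step 2. Choose a flow

For $1\le i\le n-1$, consider the prism
$$\Pi_i=\Big(\Delta\cup\bigcup_{i_k=i}Q_k\Big)\times[i-1,i].$$
It meets $F$ exactly in its top and bottom. In $X$ cut along $F$, the prisms are disjoint, and their walls off $\partial X$ are product discs.

By (S) and (P), what remains after removing the prisms is a product. We may prescribe its interval fibres on its vertical boundary, because any two fibrations of an annulus by spanning arcs are isotopic. Take them vertical on the walls of the prisms, and meridional on $\partial X\setminus\bigcup N_k$.

Regluing gives a flow on $X$ that is tangent to $\partial X$ and has these properties:

* it crosses $F$ positively, with first return time $1$;
* on each prism it moves straight up at unit speed;
* it preserves each annulus $N_k$.

The images of $F$ under the flow are the fibres of a fibration $\pi:X\to\mathbb R/\mathbb Z$. This map has degree $1$ on the meridian $\mu$ and degree $0$ on the longitude $\lambda=\partial F$.

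Let $\Delta\times\{0\}$ flow for time $n$, and let each $Q_k\times\{i_k-1\}$ flow for time $2$. On the regions swept out, define the *height* $t$ to be the initial value of $z$ plus the elapsed time. From now on the last coordinate is $t$. We obtain a *shaft* $\Delta\times[0,n]$ and *corridors* $Q_k\times[i_k-1,i_k+1]$.

The flow is vertical on the prisms. So the same regions are swept out in unit time by the following pieces of $F$: the copy of $\Delta$ in each $S_j$, and the copies of $Q_k$ in $S_{i_k-1}$ and $S_{i_k}$. These pieces meet only where a strip joins its central disc. Hence
$$U=\big(\Delta\times[0,n]\big)\cup\bigcup_k\big(Q_k\times[i_k-1,i_k+1]\big)$$
is embedded in $X$, except that its upper faces may touch its lower faces. On $U$ we have $\pi=t\bmod 1$.

### Step 3. Change the foliation inside $U$

In the $k$-th corridor, let $s\in[0,1]$ be the angle $\theta$, rescaled across $Q_k$. Replace each level surface $t=u$ by the surface
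$$t=(1-s)\,u+s\,f_k(u).$$

The cylinder $\partial\Delta\times[0,n]$ now carries curves that are level outside the corridors and pass from height $u$ to height $f_k(u)$ across the $k$-th corridor. By (2), all these curves close up after one turn. Write them as graphs $t=h_u(\theta)$, with $h_u(0)=u$. Foliate the shaft by the cones
$$t=(1-2\rho)\,u+2\rho\,h_u(\theta),\qquad u\in[0,n].$$

Both formulas are continuous and strictly increasing in $u$, so they foliate $U$. The upper and lower faces of $U$ still lie in leaves. The trace on the walls of $U$ is unchanged, except on the outer faces of the corridors, which lie in $\partial X$. So the new foliation of $U$ fits with the fibration outside $U$. The result is a foliation $\mathcal F$ of $X$, transverse to $\partial X$ and co-oriented by the flow.

Every leaf of $\mathcal F$ meets $\partial X$. A leaf that misses $U$ is a fibre. A leaf that meets a corridor runs radially out to $\partial X$. Finally, the boundary of each cone meets a corridor, since it is level outside the corridors and the intervals $[i_k-1,i_k+1]$ cover $[0,n]$.

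### Step 4. Compute the boundary slope

Let $f_k$ come from $v:[0,1]\to[0,\ell_k]$. We claim that along any leaf of $\mathcal F|_{\partial X}$ crossing $N_k$ in the direction of $K$, a real lift of $\pi$ changes by exactly $1-\ell_k$.

Subtract $i_k-1$ from heights, so that the corridor has heights $[0,2]$. Its outer face is a strip that spirals twice around $N_k$. The curve $\partial F$ crosses this strip at height $0$ and next at height $1$, because $K$ climbs $e_k$. Both crossings are in the direction of increasing $\theta$.

Now apply the flow, which preserves $N_k$ and the order along its fibres. It follows that a fibre leaving the strip at height $u\le1$ enters it next at height $u+1$. A fibre leaving at height $u>1$ exits $N_k$ without meeting the strip again.

A leaf of $\mathcal F$ crossing $N_k$ therefore enters the strip at some height $t_0\in[0,1)$, and then at the heights
$$t_{j+1}=\gamma_v(t_j)+1,$$
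for as long as these are at most $2$. Let $\psi=\mathbf 1\oplus v\oplus\mathbf 1$, defined on $[0,3]$. By (1),
$$\psi(\gamma_v(t)+1)=1+(v\oplus\mathbf 1)\gamma_v(t)=1+(\mathbf 1\oplus v)(t)=1+\psi(t).$$
Hence $\psi(t_j)=t_0+j$, and so there is a first $J$ with $t_J>2$. On $[2,3]$ we have $\psi(t)=t-1+\ell_k$, which gives $t_J-1+\ell_k=t_0+J$. The total change in $\pi$ is
$$\sum_{j<J}\big(\gamma_v(t_j)-t_j\big)=t_J-t_0-J=1-\ell_k,$$
as claimed.

Outside the annuli $N_k$, the function $\pi$ is constant along boundary leaves. So one circuit along $K$ changes it by
$$r=\sum_k(1-\ell_k)=c-L,$$
on every boundary leaf. If $r=p/q$ in lowest terms, every boundary leaf is thus a simple closed curve of class $p\mu+q\lambda$.

Cap off these curves with the meridian discs of the surgery torus. This gives a co-oriented foliation of $S^3_r(K)$. By Step 3 every leaf contains one of the discs, so it meets the core, which is a closed transversal. ∎

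## 4. Solving the equation

We prove Proposition 3. We will use one shear of each type $i\ne m$ to make the product the identity outside $[m-1,m+1]$. The two initial letters $\sigma_m\sigma_m$ then cancel what is left, by the following lemma.

**Lemma 5.** *Let $Y$ be a piecewise linear homeomorphism of $[0,2]$. Suppose that $Y$ has slopes less than $1$ on $[1,2]$, and $Y^{-1}$ has slopes less than $1$ on $[0,1]$. Then for every $\ell>1$ there are homeomorphisms $v,w:[0,1]\to[0,\ell]$ with $Y\gamma_w\gamma_v=\mathrm{id}$.*

*Proof.* Write $\ell=1+\varepsilon$. In terms of $a=v^{-1}$ and $b=w^{-1}$, the equation reads
$$(\mathbf 1\oplus a)(a^{-1}\oplus b)=Y(b\oplus\mathbf 1)\quad\text{on }[0,1+\ell].\tag{3}$$

Since $Y^{-1}(1)<1$, we can fix $d$ with $Y^{-1}(1)<d<1$. Make two choices.

* Let $P:[0,\ell]\to[0,d]$ be the homeomorphism that equals $Y^{-1}$ on $[0,1]$ and is affine on $[1,\ell]$.
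* Define $b$ on $[1,\ell]$ to be the homeomorphism onto $[d,1]$ for which $Yb$ is affine.

Once $a$ is found, we put $b=Pa^{-1}$ on $[0,1]$. For $x\in[0,\ell]$, set
$$A(x)=Y\big((b\oplus\mathbf 1)(1+x)\big)-1,\qquad B(x)=\varepsilon+P(x).$$
These two maps depend only on the choices already made.

Evaluate (3) at the points $a(t)$ and $1+a(t)$ for $t\in[0,\ell]$, and at $1+x$ for $x\in[1,\ell]$. Together these points cover $[0,1+\ell]$. At $a(t)$ with $t\le1$, both sides equal $t$. The remaining points give the conditions
$$a(s)=YP(1+s)-1\qquad(0\le s\le\varepsilon),\tag{4}$$
$$a(B(t))=A(a(t))\qquad(0\le t\le\ell),\tag{5}$$
$$a(\varepsilon+b(x))=A(x)\qquad(1\le x\le\ell).\tag{6}$$

We have $B(0)=\varepsilon$, $B(\ell)=\varepsilon+d$, $A(0)=Y(d)-1$ and $A(\ell)=1$. So (4) and (6) prescribe $a$ as homeomorphisms
$$[0,B(0)]\to[0,A(0)],\qquad [B(\ell),\ell]\to[A(1),1].\tag{7}$$

Both $A-\mathrm{id}$ and $B-\mathrm{id}$ are positive at $0$ and negative at $\ell$. Each consists of two pieces, one affine and the other strictly decreasing by the hypothesis on $Y$. (The break is at $\varepsilon$ for $A$, and at $1$ for $B$.) So each has exactly one zero.

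Consequently the images of the two source intervals in (7) under $B^j$, $j\ge0$, tile $[0,\ell]$ minus the fixed point of $B$. Likewise, the images of the two target intervals under $A^j$ tile $[0,1]$ minus the fixed point of $A$. Extend $a$ to the $j$-th tiles by $A^jaB^{-j}$, and send fixed point to fixed point. The result is a homeomorphism $[0,\ell]\to[0,1]$ satisfying (4), (5) and (6). ∎

We need three facts about shears, all immediate from (1).

**(a)** An $i$-shear fixes every integer in $[0,n]$ other than $i$.

**(b)** Call a shear *linear* if $v(t)=\ell t$ with $\ell<1$. A linear $i$-shear is piecewise linear, moves $i$ upwards, and has slope $\ell$ on $[i,i+1]$.

**(c)** Let $\tau(t)=n-t$. The map $f\mapsto\tau f^{-1}\tau$ reverses products and takes $i$-shears to $(n-i)$-shears. It preserves length and linearity, since it replaces $v(t)$ by $\ell-v(1-t)$.

*Proof of Proposition 3.* Read the word cyclically. For each $i\ne m$ we mark one position $p_i$ carrying the letter $\sigma_i$:

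* Walk backwards from position $1$. Mark the first $\sigma_{m+1}$ met, then the next $\sigma_{m+2}$, and so on up to $\sigma_{n-1}$.
* Walk forwards from position $2$. Mark the first $\sigma_{m-1}$ met, then the next $\sigma_{m-2}$, and so on down to $\sigma_1$.

The walks may go around the word several times. The symmetry (c) exchanges the two rules. Call the unmarked positions other than $1$ and $2$ *ordinary*. By hypothesis, some ordinary position carries $\sigma_m$.

Fix $\eta$ with $0<\eta<\min\{1,(L-n)/c\}$. Put a linear shear at every ordinary position. Give it length $\eta$ if its type is not $m$. The ordinary $m$-shears have a common length $\eta'\le\eta$, to be chosen in Step 2.

**Step 1. Choose the marked shears.** For a position $p$, let
$$Y_p=f_{p-1}\cdots f_1f_c\cdots f_{p+1},\qquad R_p=f_pY_p.$$
Thus $R_p$ is the product of all the shears, starting just after $p$. We will use this observation:

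$(*)$ *If $R_p$ is the identity on $[i,n]$, and $\sigma_i$ does not occur at the cyclically consecutive positions $p+1,\dots,p'$, then $R_{p'}$ is the identity on $[i,n]$.*

Indeed, $R_{p'}$ is the conjugate of $R_p$ by $f_{p'}\cdots f_{p+1}$, and this product fixes $i$ by (a).

For $i=n-1,n-2,\dots,m+1$ in turn, we choose a piecewise linear $f_{p_i}$ so that $R_{p_i}$ is the identity on $[i,n]$. The choice will not depend on the shears of type less than $i$.

By (a) and (b), every factor of $Y_{p_i}$ maps $[i,n]$ into itself. The factors of type less than $i$ act trivially there. So the restriction of $Y_{p_i}$ to $[i,n]$ is already determined.

This restriction is the identity on $[i+1,n]$. That is trivial for $i=n-1$. Otherwise it follows from $(*)$, since there is no further $\sigma_{i+1}$ between $p_{i+1}$ and $p_i$, and since an $i$-shear is the identity on $[i+1,n]$. Therefore
$$Y_{p_i}(i+s)=i+y(s)\qquad(0\le s\le1)$$
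for a piecewise linear homeomorphism $y:[0,1]\to[q,1]$, where $0\le q<1$.

If $q>0$, choose any $\varepsilon_i\in(0,\eta]$. If $q=0$, put $\varepsilon_i=0$. Let $v$ map $[0,q]$ linearly onto $[0,\varepsilon_i]$, and let $v=\varepsilon_i+y^{-1}$ on $[q,1]$. Take $f_{p_i}$ to be the corresponding $i$-shear, which has length $1+\varepsilon_i$. Then
$$\gamma_v(1+y(s))=(v\oplus\mathbf 1)^{-1}(1+\varepsilon_i+s)=1+s,$$
so $R_{p_i}$ is the identity on $[i,n]$, as required.

When $q>0$, we also have
$$\gamma_v(1+x)=y(1-\varepsilon_i+\varepsilon_ix/q)\qquad(0\le x\le q).\tag{8}$$
Thus $f_{p_i}$ brings a point from above $i$ to at most $i$ only if the point lies in $[i,i+q]$. By (8), its slopes on that interval tend to $0$ with $\varepsilon_i$.

Choose the marked shears of types $1,\dots,m-1$ by the symmetric procedure, using (c). Now put
$$Y=f_c\cdots f_3.$$
By $(*)$, the product $R_2=f_2f_1Y$ is the identity on $[m+1,n]$, whichever $m$-shears $f_1,f_2$ are used. Hence $Y$ is the identity on $[m+1,n]$. By symmetry it is also the identity on $[0,m-1]$.

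**Step 2. Make $Y$ contract $[m,m+1]$.** Follow a point of $(m,m+1)$ through $f_3,\dots,f_c$. Apart from finitely many points, the slope of $Y$ is the product of the slopes met along the way.

The point stays in $[m,n]$. There the shears of type less than $m$ act trivially, and the ordinary $m$-shears have slopes at most $1$. The point ends below $m+1$. There are two possibilities.

* *The point rises above $m+1$ at some stage.* Only $f_{p_{m+1}}$ can bring it back, and it does so on the interval described by (8). The slopes of the other factors are bounded independently of $\varepsilon_{m+1}$ and $\eta'$. So if $\varepsilon_{m+1}$ is small enough, $Y$ has slope less than $1$ at all such points, for every $\eta'$.

* *The point stays in $[m,m+1]$.* It then meets an ordinary $m$-shear where that shear has slope $\eta'$. With $\varepsilon_{m+1}$ now fixed, the other slopes are bounded independently of $\eta'$. So if $\eta'$ is small enough, $Y$ has slope less than $1$ at these points too.

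If $m=n-1$, only the second possibility occurs. By symmetry, taking $\varepsilon_{m-1}$ small (when $m>1$) and then $\eta'$ small makes the slopes of $Y^{-1}$ less than $1$ on $[m-1,m]$. Choose $\eta'$ small enough for both purposes.

**Step 3. Choose $f_1$ and $f_2$.** There are $n-2$ marked shears, each of length at most $1+\eta$. Each ordinary shear has length at most $\eta$. So the total length $L'$ of $f_3,\dots,f_c$ satisfies
$$L'\le n-2+(c-2)\eta<L-2.$$

Apply Lemma 5 to the restriction of $Y$ to $[m-1,m+1]$, with $\ell=(L-L')/2>1$. It gives $m$-shears $f_1,f_2$ of length $\ell$ with $Yf_2f_1=\mathrm{id}$. This is a solution of length $L'+2\ell=L$. ∎

This completes the proof of Theorem 1.

**Remark.** Rationality of $r$ was used only to close up and cap off the boundary leaves. For every real $r<2g-1$, the construction gives a foliation of the knot exterior, transverse to a suspension flow, whose boundary holonomy along the longitude is translation by $r$.
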